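\documentclass[a4paper,11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb,amsfonts}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dTV}{d_{\mathrm{TV}}}
\newcommand{\dFM}{d_{\mathrm{FM}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\dive}{div}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\title{From convergence in law to convergence in total variation for Gaussian nodal volumes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that, for every smooth, non-degenerate, ergodic stationary Gaussian field on $\R^d$ with $d\ge2$, any limit theorem for the standardized volume of a level set, central or not, holds in total variation. No decay of the covariance is required. We obtain the same principle for fields on manifolds and level sets of any positive dimension, under a lower bound on the variance, and we show that this bound always holds for stationary fields with independent components. The results apply to Berry's random waves, random spherical harmonics, arithmetic random waves and Kostlan--Shub--Smale systems, although nodal lengths do not in general belong to the Malliavin space $\D^{1,2}$. They follow from a criterion for sums of local functionals, which also contains the total variation Breuer--Major theorem of \cite{ADP}. The main observation is that the high chaoses of such a sum have a negligible derivative along every polynomial vector field, even when their gradient is not square integrable.
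\end{abstract}

\section{Framework and main results}\label{sec.intro}

Let us consider a square integrable, non-constant functional $F$ of a Gaussian process, and write $\widetilde F:=(F-\E F)/\sqrt{\var(F)}$. We compare laws on the real line by means of the total variation and Fortet--Mourier distances,
\begin{align*}
\dTV(Y,Y')&:=\sup_{B\in\mathcal B(\R)}|\mathbb P(Y\in B)-\mathbb P(Y'\in B)|,\\
\dFM(Y,Y')&:=\sup_{\|\phi\|_\infty\le1,\ \|\phi'\|_\infty\le1}|\E\phi(Y)-\E\phi(Y')|.
\end{align*}
The second one metrizes convergence in law. For polynomial functionals, the two notions of convergence agree.

\begin{thm}[Theorem 3.1 in \cite{NPo}]\label{thm.np}
If a sequence $(F_n)$ lies in a fixed finite sum of Wiener chaoses and converges in law to a non-constant variable $Y$, then $\dTV(F_n,Y)\le C\,\dFM(F_n,Y)^c$ for some $C,c>0$.
\end{thm}

For infinite chaotic expansions, the model case is the Breuer--Major theorem \cite{BM}. After a series of works, see \cite{NNP} and its references, Angst, Dalmao and Poly obtained the following statement, in which $\gamma$ is the standard Gaussian measure.

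\begin{thm}[Theorem 3 in \cite{ADP}]\label{thm.adp}
Let $(X_i)$ be a stationary Gaussian sequence of standard variables with correlation function $\rho\in\ell^Q$, and let $f\in\D^{1,2}(\R,\gamma)$ have Hermite rank $Q\ge1$. If $S_n:=\sum_{i\le n}f(X_i)$ satisfies $\lim\var(S_n)/n>0$, then $\dTV(\widetilde S_n,\mathcal N(0,1))\to0$.
\end{thm}

Many of the main applications of the Breuer--Major method concern nodal volumes, for which $f$ is replaced by a Dirac mass times a Jacobian. Central limit theorems are known for weakly dependent fields \cite{KL}, Berry's random waves \cite{NPR}, random spherical harmonics \cite{MRW} and Kostlan--Shub--Smale systems \cite{AADL}, and a non-central one for arithmetic random waves \cite{MPRW}. They are stated in law or in Wasserstein distance, and we know of no total variation version of any of them in the literature. The total variation bounds of \cite{CGR} for spherical harmonics concern smooth nonlinearities.

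There is a real obstacle here. The Malliavin regularity of nodal volumes was first studied by Angst and Poly \cite{AP} in dimension at least three. Peccati and Stecconi \cite{PS} then showed that in dimension two the nodal length belongs to $\D^{1,1}$ but, as a rule, \emph{not} to $\D^{1,2}$. This is the case for spherical harmonics of large degree.

Our first result is that Theorem \ref{thm.np} nevertheless extends to nodal volumes, whatever the decay of the covariance and whatever the limit. Throughout, we fix integers $1\le k<d$ and a level $u\in\R^k$.

\begin{thm}\label{thm.stat}
Let $X=(X_1,\dots,X_k)$ be made of independent centered stationary Gaussian fields on $\R^d$, with unit variance, $\mathcal C^\infty$ paths, non-degenerate gradients and covariance functions $r_1,\dots,r_k$. Let $\mathcal D\subset\R^d$ be a closed cube or the closure of a bounded smooth domain. For $R\ge1$, set
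\[
V_R:=\mathcal H^{d-k}\big(X^{-1}(u)\cap R\mathcal D\big),\qquad
\eps_R:=\frac1{R^{2d}}\sum_{a=1}^k\iint_{(R\mathcal D)^2}r_a(x-y)^4\,dx\,dy .
\]
There exist $C,c>0$ such that, for all $R\ge1$ and $h\in\R$,
\begin{equation}\label{eq.stat}
\var(V_R)\ge c\,R^{2d}\eps_R,\qquad \dTV(\widetilde V_R,\widetilde V_R+h)\le C\big(|h|^c+\eps_R^c\big).
\end{equation}
Suppose moreover that $X$ is ergodic, that is, its spectral measures have no atom. If $\widetilde V_R$ converges in law to some $Y$ along a sequence $R\to\infty$, then $Y$ has a density and, along this sequence,
\[
\dTV(\widetilde V_R,Y)\le C\big(\dFM(\widetilde V_R,Y)^c+\eps_R^c\big)\longrightarrow0 .
\]
The constants depend on $X$ only through upper bounds on its spectral moments and a lower bound on the covariance matrices of the $\nabla X_a(0)$.
\end{thm}

The condition $k<d$ is necessary, since $V_R$ is an integer when $k=d$. Ergodicity cannot simply be dropped either. Indeed, the field $Z_0+\sum_{j\le d}(Z_j\cos x_j+Z_j'\sin x_j)$, with independent standard Gaussian coefficients, has no zero with positive probability, so that every limit law has an atom. The variance bound in \eqref{eq.stat} says that Berry's cancellation never goes beyond the second chaos. It has the right order for planar random waves and for arithmetic random waves on the two-torus, see \cite{NPR,MPRW}.

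\medskip
Stationarity is only used to bound the variance from below. To state the general result, let $(M,g)$ be a compact Riemannian manifold of dimension $d$ and volume $|M|$, possibly with boundary and corners. Let $X:M\to\R^k$ be a smooth centered Gaussian field and $r(x,y):=\E[X(x)X(y)^T]$. Given a sequence $\mathbf A=(A_l)_{l\ge0}$, we say that $(M,X)$ is \emph{$\mathbf A$-controlled} if the following holds. There are smooth embeddings $\psi_1,\dots,\psi_n:[0,1]^d\to M$ whose images cover $M$ with multiplicity at most $A_0$, and a partition of unity $(\varphi_i)$ with $\varphi_i=0$ outside the image of $\psi_i$, such that in each chart $\psi_i$, for all $l$ and $x$,
\[
\|g\|_{\mathcal C^l}+\|g^{-1}\|_{\mathcal C^l}+\|\varphi_i\|_{\mathcal C^l}+\E\|X\|_{\mathcal C^l}\le A_l,\qquad
\operatorname{Cov}\big(X(x),\nabla X(x)\big)\ge A_0^{-1}\,\mathrm{Id}.
\]
Here $\operatorname{Cov}$ denotes the covariance matrix of the whole vector, of size $k(d+1)$. These conditions only say that $M$ and $X$ are smooth and non-degenerate at scale one.

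\begin{thm}\label{thm.man}
Let $(M,X)$ be $\mathbf A$-controlled and let $V:=\mathcal H^{d-k}(X^{-1}(u))$. Suppose that, for some integer $Q\ge1$,
\begin{equation}\label{eq.varhyp}
\var(V)\ge A_0^{-1}|M|^2\eps,\qquad\text{where}\quad\eps:=\sup_{x\in M}\frac1{|M|}\int_M\|r(x,y)\|^Q\,dy .
\end{equation}
Then, with $C,c>0$ depending only on $\mathbf A,Q,d,k,u$,
\begin{equation}\label{eq.shift}
\dTV(\widetilde V,\widetilde V+h)\le C\big(|h|^c+\eps^c\big),\qquad h\in\R .
\end{equation}
Hence, along any sequence of such pairs with the same parameters and $\eps\to0$, convergence in law of $\widetilde V$ implies convergence in total variation. Moreover, for every $P$ of unit variance in the $q$-th Wiener chaos,
\begin{equation}\label{eq.stein}
\dTV(\widetilde V,\mathcal N(0,1))\le C_q\Big(\|\widetilde V-P\|_2+\sqrt{\E[P^4]-3}+\eps^c\Big).
\end{equation}
\end{thm}

The integer $Q$ is free and is not a Hermite rank. When some power of the covariance is uniformly integrable over $M$, in the sense that $|M|\eps$ stays bounded, condition \eqref{eq.varhyp} only asks for a variance at least proportional to the volume.

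\begin{cor}\label{cor.models}
The following limit theorems hold in total variation.
\begin{itemize}
\item[(a)] The central limit theorem of \cite{NPR} for the nodal length of Berry's random wave in a smooth convex planar domain.
\item[(b)] The non-central limit theorem of \cite{MPRW} for the nodal length of arithmetic random waves.
\item[(c)] The central limit theorem of \cite{AADL} for the volume of the common zero set in $\mathbb S^d$ of $k<d$ independent Kostlan polynomials of degree $\ell\to\infty$.
\item[(d)] The central limit theorem of \cite{MRW} for the nodal length $V_\ell$ of the random spherical harmonic of degree $\ell$ on $\mathbb S^2$, with the rate obtained there in Wasserstein distance:
\[
\dTV(\widetilde V_\ell,\mathcal N(0,1))=O\big((\log\ell)^{-1/2}\big).
\]
\end{itemize}
\end{cor}

The proofs occupy the next section. As in \cite{NPo}, we combine an integration by parts with the Carbery--Wright inequality, and as in \cite{BKZ} we express the outcome as a modulus of continuity under translations. What is new is the treatment of the infinite tail of the chaotic expansion, whose gradient we never estimate in norm. There are three steps:\\
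$i)$ for a sum of local functionals, this tail has a small derivative along any polynomial vector field, see Sections \ref{sec.local} and \ref{sec.reg};\\
$ii)$ nodal volumes miss $\D^{1,2}$ by less than any power of a smoothing parameter, which is enough for the first step, see Section \ref{sec.nodal};\\
$iii)$ in the stationary case, the second and fourth chaoses cannot degenerate at the same frequency, see Section \ref{sec.var}.\\
The first step also yields Theorem \ref{thm.adp} and its extension to long memory, see Section \ref{sec.conc}.

\section{Proof of the main results}

\subsection{Some tools from Malliavin calculus}

Let $W$ be an isonormal process over a separable Hilbert space $(\HH,|\cdot|)$. We use the notation of \cite{NPbook}: $I_q$ for multiple integrals, $D$ for the derivative, $\delta$ for the divergence, $\mathcal L$ for the Ornstein--Uhlenbeck operator and $\|\cdot\|_{1,s}$ for the norm of $\D^{1,s}$. We write $F[q]$, $F[\le m]$ and $F[>m]$ for the projections of $F$ on the corresponding chaoses. A \emph{polynomial of degree at most $m$} is a real or $\HH$-valued element of the sum of the chaoses of order at most $m$. We need three classical facts.

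\emph{Hypercontractivity.} If $U$ is a polynomial of degree at most $m$ and $N$ is a continuous seminorm, the $L^s$ norms of $N(U)$, $1\le s<\infty$, are equivalent, with constants depending only on $m$ and on the exponents, see \cite[Section 3.2]{PG}. By duality, $F\mapsto F[\le m]$ is bounded from $L^s$ to $L^2$ for $s>1$. On the $q$-th chaos, $\|U\|_s\le(s-1)^{q/2}\|U\|_2$ for $s\ge2$.

\emph{The Carbery--Wright inequality} \cite{CW}. A non-zero real polynomial $\Gamma$ of degree at most $m$ satisfies $\mathbb P(|\Gamma|\le a\|\Gamma\|_2)\le Cm\,a^{1/m}$ for all $a>0$.

\emph{Stein's bound} \cite[Chapters 3 and 5]{NPbook}. The distance $\dTV(Y,\mathcal N(0,1))$ is at most the supremum of $|\E[\phi'(Y)-Y\phi(Y)]|$ over $\phi\in\mathcal C^1$ with $\|\phi\|_\infty,\|\phi'\|_\infty\le2$. If $P$ has unit variance and lies in the $q$-th chaos, then $\|1-q^{-1}|DP|^2\|_2\le\sqrt{\E[P^4]-3}$.

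The following standard lemma explains the role of translations.

\begin{lem}\label{lem.shift}
Suppose that $\dTV(Y_n,Y_n+h)\le C(|h|^c+\eps_n^c)$ for all $n$ and $h$, where $0<c\le1$ and $\eps_n\to0$. If $Y_n\to Y$ in law, then $Y$ has a density and $\dTV(Y_n,Y)\le C'(\dFM(Y_n,Y)^{c/2}+\eps_n^c)$, with $C'$ depending only on $C$.
\end{lem}

\begin{proof}
By lower semicontinuity, $\dTV(Y,Y+h)\le C|h|^c$. Let $Z$ be an independent standard Gaussian variable and $0<a\le1$. Conditioning on $Z$ gives $\dTV(Y,Y+aZ)\le Ca^c$, so that $Y$ has a density, and also $\dTV(Y_n,Y_n+aZ)\le C(a^c+\eps_n^c)$. Finally $\dTV(Y_n+aZ,Y+aZ)\le\dFM(Y_n,Y)/a$, and we take $a=\min(1,\dFM(Y_n,Y)^{1/2})$.
\end{proof}

\subsection{Sums of local functionals}\label{sec.local}

Let $K_1,\dots,K_n$ be non-empty compact sets of unit vectors of $\HH$. One should think of $W(K_i)$ as the Gaussian variables observed in the $i$-th cell. Given an integer $Q\ge1$, set
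\[
|v|_i:=\sup_{e\in K_i}|\langle e,v\rangle|,\qquad
\rho_{ij}:=\sup_{e\in K_i,\,e'\in K_j}|\langle e,e'\rangle|,\qquad
\eps:=\max_i\frac1n\sum_{j=1}^n\rho_{ij}^Q\in(0,1].
\]
For any choice of $e_i\in K_i$, the Gram matrix of $(e_i)$ has operator norm at most $\max_i\sum_j\rho_{ij}\le n\eps^{1/Q}$. Therefore
\begin{equation}\label{eq.bessel}
\sum_{i=1}^n|v|_i^2\le n\,\eps^{1/Q}|v|^2,\qquad v\in\HH .
\end{equation}
Let us fix $A\ge1$, $p>2$ and a function $\omega$ with $\omega(\eta)\to0$ as $\eta\to0$. We consider variables $F_i\in L^2\cap\D^{1,3/2}$ which admit, for every $\eta\in(0,1]$, approximations $F_i^\eta\in\D^{1,p}$ with the following properties.
\begin{itemize}
\item[(H1)] For $q\ge1$, we have $F_i^\eta[q]=\int I_q(e_1\otimes\dots\otimes e_q)\,d\pi$ for some signed measure $\pi$ on $K_i^q$ of total variation at most $A^q/\sqrt{q!}$.
\item[(H2)] Almost surely, $|\langle DF_i^\eta,v\rangle|\le\xi_i^\eta|v|_i$ for all $v\in\HH$, where $\|\xi_i^\eta\|_p\le A\eta^{-1/(4Q)}$.
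\item[(H3)] $\|F_i-F_i^\eta\|_{1,3/2}\le A\eta$ and $\|F_i-F_i^\eta\|_2\le\omega(\eta)$.
\end{itemize}

\begin{thm}\label{thm.abs}
Suppose that (H1)--(H3) hold and that $F:=\sum_iF_i$ satisfies $\sigma^2:=\var(F)\ge n^2\eps/A$. Then \eqref{eq.shift} and \eqref{eq.stein} hold for $\widetilde F$, with constants depending only on $A,p,Q,\omega$ (and on $q$ for $C_q$).
\end{thm}

The heart of the proof is the next estimate.

\begin{prop}\label{prop.key}
Under the assumptions of Theorem \ref{thm.abs}, let $m\ge1$ and let $U$ be an $\HH$-valued polynomial of degree at most $m-1$ with $\|U\|_2\le1$. Then
\[
\E\big|\langle D\widetilde F[>m+Q],U\rangle\big|\le C_m\,\eps^{1/(4Q)} .
\]
\end{prop}

\begin{proof}
Constants may depend on $m$. We take $\eta=\eps$ and set
\[
Y_i:=\langle DF_i^\eta[>m+Q],U\rangle,\qquad Y_{i,q}:=\langle DF_i^\eta[q],U\rangle,\qquad \beta_i:=\big\||U|_i\big\|_2 .
\]
We claim that, for all $i,j$,
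\begin{equation}\label{eq.ortho}
|\E[Y_iY_j]|\le C\eps^{-1/(2Q)}\rho_{ij}^Q\,\beta_i\beta_j .
\end{equation}
By (H1),
\begin{equation}\label{eq.Yq}
Y_{i,q}=\sum_{b=1}^q\int I_{q-1}\Big(\bigotimes_{b'\ne b}e_{b'}\Big)\langle e_b,U\rangle\,d\pi ,
\end{equation}
so that $\|Y_{i,q}\|_2\le C_q\beta_i$ by hypercontractivity. In the same way, (H2) and H\"older's inequality give $\|\langle DF_i^\eta,U\rangle\|_2\le C\eps^{-1/(4Q)}\beta_i$. Subtracting the first $m+Q$ terms, we get $\|Y_i\|_2\le C\eps^{-1/(4Q)}\beta_i$. This proves \eqref{eq.ortho} when $\rho_{ij}>\rho_*:=(12A)^{-2}$.

Suppose now that $\rho_{ij}\le\rho_*$. Let $\mathbf e$ be a tensor product of $a$ elements of $K_i$, and $\mathbf e'$ a tensor product of $b$ elements of $K_j$. In the product formula for $I_a(\mathbf e)I_b(\mathbf e')$, the term with $l$ contractions lies in the chaos of order $a+b-2l$, and its $L^2$ norm is at most
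\[
l!\binom al\binom bl\sqrt{(a+b-2l)!}\;\rho_{ij}^l\le\binom al\binom bl2^{(a+b)/2}\sqrt{a!\,b!}\;\rho_{ij}^l .
\]
When $\E[Y_{i,q}Y_{j,q'}]$ is computed from \eqref{eq.Yq}, such a product, with $a=q-1$ and $b=q'-1$, is integrated against $\langle e,U\rangle\langle e',U\rangle$ for some $e\in K_i$, $e'\in K_j$. The latter is a polynomial of degree at most $2m-2$ and of $L^2$ norm at most $C\beta_i\beta_j$. Hence only the terms with $l\ge(q+q')/2-m$ contribute. Since $\sum_l\binom al\binom bl\le2^{a+b}$, we obtain, for $q,q'>m+Q$,
\[
|\E[Y_{i,q}Y_{j,q'}]|\le C(6A)^{q+q'}\rho_{ij}^{(q+q')/2-m}\beta_i\beta_j .
\]
As $6A\sqrt{\rho_{ij}}\le1/2$, the sum over $q,q'>m+Q$ is at most $C\rho_{ij}^Q\beta_i\beta_j$. To justify the summation, note that for $z\in(0,1)$ the series $\sum_{q>m+Q}z^qY_{i,q}$ converges in $L^2$, by hypercontractivity with an exponent close to $2$. Its sum tends to $Y_i$ in $L^2$ as $z\to1$, because the Ornstein--Uhlenbeck semigroup is strongly continuous on $\D^{1,p}$ and $p>2$. This proves \eqref{eq.ortho}.

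The matrix $(\rho_{ij}^Q)$ has operator norm at most $n\eps$, and $\sum_i\beta_i^2\le n\eps^{1/Q}$ by \eqref{eq.bessel}. Thus
\[
\Big\|\sum_iY_i\Big\|_2^2\le C\eps^{-1/(2Q)}\cdot n\eps\cdot n\eps^{1/Q}\le C\sigma^2\eps^{1/(2Q)} .
\]
Finally, by (H3) and hypercontractivity, replacing each $F_i^\eta$ by $F_i$ changes $\sum_iY_i$ by at most $Cn\eps\le C\sigma\sqrt\eps$ in $L^1$.
\end{proof}

\subsection{Regularity of the law via integration by parts}\label{sec.reg}

Let us prove Theorem \ref{thm.abs}. We first check that a bounded number of chaoses carries half of the variance. Letting $\eta\to0$ in (H1) gives $|\E[F_i[q]F_j[q]]|\le(A^2\rho_{ij})^q$. So, if $\rho_{ij}\le\rho_*$ and $m\ge Q$,
\[
\big|\E\big[F_i[>m]\,F_j[>m]\big]\big|\le C2^{-m}\rho_{ij}^Q .
\]
For the other pairs we use the Cauchy--Schwarz inequality. Since $|DF_i^\eta|\le\xi_i^\eta$, the choice $\eta=1/m$ gives
\[
\|F_i[>m]\|_2\le\omega(\eta)+m^{-1/2}\|DF_i^\eta\|_2\le\omega(1/m)+Am^{-1/4}.
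\]
Summing over $i,j$ and using $\sum_{i,j}\rho_{ij}^Q\le n^2\eps\le A\sigma^2$, we find an integer $m$, depending only on $A,Q,\omega$, such that $\|\widetilde F[>m]\|_2^2\le1/2$. We then set
\[
U:=-D\mathcal L^{-1}\widetilde F[\le m],\qquad \Gamma:=\langle D\widetilde F[\le m+Q],U\rangle .
\]
We have $\|U\|_2\le1$ and $\delta(U)=\widetilde F[\le m]$. The variable $\Gamma$ is a polynomial of degree at most $2m+Q$, with $\|\Gamma\|_2\le C$ and $\E\Gamma=\|\widetilde F[\le m]\|_2^2\ge1/2$.

For $0<a\le1$, let $w:=\Gamma/(\Gamma^2+a^2)$. Then $|w|\le1/a$ and $|Dw|\le|D\Gamma|/a^2$, so that $\delta(wU)=w\delta(U)-\langle Dw,U\rangle$ has $L^1$ norm at most $Ca^{-2}$. By the Carbery--Wright inequality,
\[
\E|1-w\Gamma|=\E\Big[\frac{a^2}{\Gamma^2+a^2}\Big]\le a+\mathbb P(|\Gamma|\le\sqrt a)\le Ca^{c}.
\]
Let $\phi\in\mathcal C^1$ be bounded with bounded derivative. Since $\widetilde F\in\D^{1,3/2}$ and $wU$ is smooth in the Malliavin sense, $\E[\phi'(\widetilde F)\,w\langle D\widetilde F,U\rangle]=\E[\phi(\widetilde F)\delta(wU)]$. Proposition \ref{prop.key} bounds the difference $\langle D\widetilde F,U\rangle-\Gamma$, and we get
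\[
|\E\phi'(\widetilde F)|\le Ca^{-2}\|\phi\|_\infty+C\big(a^c+a^{-1}\eps^{1/(4Q)}\big)\|\phi'\|_\infty .
\]
We apply this to $\phi(x)=\int_x^{x+h}\phi_0$, where $\phi_0:\R\to[0,1]$ is continuous and $|h|\le1$. Taking the supremum over $\phi_0$ yields
\[
\dTV(\widetilde F,\widetilde F+h)\le C\big(a^{-2}|h|+a^c+a^{-1}\eps^{1/(4Q)}\big),
\]
and \eqref{eq.shift} follows with $a=\max(|h|^{1/3},\eps^{1/(8Q)})$.

To prove \eqref{eq.stein}, we take instead $U:=DP/q$, so that $\delta(U)=P$ and
\[
\E[\widetilde F\phi(\widetilde F)]=\E[(\widetilde F-P)\phi(\widetilde F)]+\E[\phi'(\widetilde F)\langle D\widetilde F,U\rangle].
\]
In the decomposition
\[
\langle D\widetilde F,U\rangle=q^{-1}|DP|^2+\langle D(\widetilde F-P)[\le q+Q],U\rangle+\langle D\widetilde F[>q+Q],U\rangle,
\]
the second term has $L^1$ norm at most $\sqrt{q+Q}\,\|\widetilde F-P\|_2$, and the third is controlled by Proposition \ref{prop.key}. Stein's bound completes the proof of Theorem \ref{thm.abs}.

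\subsection{Nodal volumes are almost in $\D^{1,2}$}\label{sec.nodal}

Let $(M,X)$ be $\mathbf A$-controlled, with $X$ realized in the first chaos of $W$. We have $V=\sum_iF_i$, where $F_i:=\int_{X^{-1}(u)}\varphi_i\,d\mathcal H^{d-k}$. In the chart $\psi_i$, let us multiply $(X(x),\nabla X(x))$ by the inverse square root of its covariance matrix. This gives a standard Gaussian vector $Z(x)=(W(e_b(x)))_{b\le\nu}$, with $\nu=k(d+1)$, and we set $K_i:=\{e_b(x):b\le\nu,\ x\in[0,1]^d\}$.

\begin{prop}\label{prop.nodal}
The variables $F_i$ belong to $L^2$ and to $\D^{1,s}$ for every $s<2$. For every $Q$, they satisfy (H1)--(H3) with $A,p,\omega$ depending only on $\mathbf A,Q,d,k,u$.
\end{prop}

The rest of this section proves the proposition. We work in one chart. Let $\zeta$ be a smooth product probability density supported in the unit ball of $\R^k$. For $0<t\le1$, set
\[
\zeta_t(y):=t^{-k}\zeta\Big(\frac{y-u}t\Big),\qquad G_t:=\int_{[0,1]^d}\varphi_i\,\zeta_t(X)\,J_g\,d\mathrm{vol}_g,
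\]
where $J_g:=|dX_1\wedge\dots\wedge dX_k|_g$. By Bulinskaya's lemma \cite[Chapter 6]{AW}, $u$ is almost surely a regular value of $X$ and of its restrictions to the facets of the cube. The coarea formula then shows that $G_t\to F_i$ almost surely as $t\to0$.

The letter $\Sigma$ stands for the cube or one of its facets, and $J_\Sigma$ for the Euclidean Jacobian of $X|_\Sigma$. For the cube we simply write $J$, and we note that $J\ge J_\Sigma$. Where $J>0$, let $\Pi$ be the matrix of the Euclidean projection on $\ker dX$ and put $\kappa:=\sum_{b,b'}|\Pi\nabla\Pi_{bb'}|$. This quantity controls the second fundamental form of the level sets. We set $\kappa_\Sigma:=\kappa$ for the cube and $\kappa_\Sigma:=0$ for a facet. Finally $\MM:=1+\|X\|_{\mathcal C^l}$, where $l\ge3$ is chosen below. The pseudo-inverse of $dX$ has norm at most $C\MM^{k-1}/J$, whence $\kappa\le C\MM^k/J$.

\begin{lem}\label{lem.mean}
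For all $b\ge0$, $x\in\Sigma$, $t\in(0,1]$ and $s\in(0,\infty]$,
\[
\E\big[\MM^b\,\zeta_t(X(x))\,(1+\kappa_\Sigma(x))\,\one_{J_\Sigma(x)\le s}\big]\le C_{b,l}\min(s,1).
\]
\end{lem}

\begin{proof}
By Gaussian regression, the moments of $\MM$ given $(X(x),\nabla X(x))=z$ grow at most polynomially in $z$. The density of this vector is at most $Ce^{-|z|^2/C}$, and $\zeta_t$ has integral one. We are thus reduced to bounding $\E[(1+J^{-1})\one_{J\le Cs}]$ for a standard Gaussian $k\times d$ matrix, and $\mathbb P(J\le Cs)$ for a standard Gaussian $k\times(d-1)$ matrix. The Jacobian of such a $k\times d'$ matrix is a product of independent chi variables with $d',\dots,d'-k+1$ degrees of freedom, so that $\mathbb P(J\le s)\le Cs^{d'-k+1}$. Since $k<d$, this exponent is at least $2$ in the first case and at least $1$ in the second.
\end{proof}

The next bound is deterministic. It relies on Yomdin's idea \cite{Yom} of replacing a smooth map by its Taylor polynomials on small cubes. We set $B:=3(k+1)$.

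\begin{lem}\label{lem.bezout}
For every $\theta>0$, if $l$ is large enough, then for all $t\in(0,1]$,
\[
\int_\Sigma\zeta_t(X)\,J_\Sigma\,(1+\kappa_\Sigma)\,\one_{J_\Sigma>t^B}\le C_\theta\,(\MM/t)^\theta .
\]
\end{lem}

\begin{proof}
We treat the cube; for a facet one omits $\kappa$. Let first $T:\R^d\to\R^k$ be a polynomial map of degree less than $l$, with associated quantities $J^T,\Pi^T,\kappa^T$. We claim that
\begin{equation}\label{eq.poly}
\int_{[0,1]^d}\one_{|T-u|\le2t}\,\one_{J^T>0}\,J^T(1+\kappa^T)\le C_l\,t^k .
\end{equation}
Indeed, $J^T|\Pi^T\nabla\Pi^T_{bb'}|=|dT_1\wedge\dots\wedge dT_k\wedge d\Pi^T_{bb'}|$. Hence $J^T(1+\kappa^T)$ is at most the sum of the absolute values of the maximal minors of the differentials of $T$ and of the maps $(T,\Pi^T_{bb'})$. For each minor, we freeze the coordinates which it does not involve and apply the area formula. The function $\Pi^T_{bb'}$ takes values in $[-1,1]$, and it is rational with denominator $(J^T)^2$. By B\'ezout's theorem, each value of either map has at most $C_l$ non-degenerate preimages. This gives \eqref{eq.poly}.

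The entries of $\Pi\nabla\Pi_{bb'}$ are polynomials in the first two derivatives of $X$, divided by a power of $J^2$. So there are $c_0,B'>0$, depending only on $d$ and $k$, with the following property. If the $2$-jets of $X$ and $T$ differ by at most $c_0(t/\MM)^{B'}$ at a point where $|X-u|\le t$ and $J>t^B$, then at this point
\[
|T-u|\le2t,\qquad J\le2J^T,\qquad\kappa\le1+\kappa^T .
\]
Let us choose $l$ with $\theta(l-2)/d\ge B'+1$ and divide $[0,1]^d$ into cubes of side $\lambda=1/\lceil C_0(\MM/t)^{\theta/d}\rceil$. On each of them, $X$ differs from a Taylor polynomial of degree $l-1$ by at most $C_l\MM\lambda^{l-2}$ in $\mathcal C^2$ norm. This is less than $c_0(t/\MM)^{B'}$ if $C_0$ is large. Since $\zeta_t\le Ct^{-k}$, each of the $\lambda^{-d}$ cubes contributes at most a constant, by \eqref{eq.poly}.
\end{proof}

\noindent\emph{The first variation.} The following computation is a mollified form of the first variation of the volume, which is also the starting point of \cite{PS}. For $v\in\HH$, let $v_a(x):=\E[X_a(x)W(v)]$, so that $\|v_a\|_{\mathcal C^1}\le C|v|_i$. On $\{J>0\}$, let $N_1,\dots,N_k$ be the vector fields which are $g$-orthogonal to the level sets and satisfy $dX_b(N_a)=\one_{a=b}$. Then $|J_gN_a|\le C\MM^{k-1}$, and the derivative of $J_g$ in the direction $v$ is $J_g\sum_aN_a(v_a)$. By the chain rule, $G_t$ belongs to every $\D^{1,s}$ and
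\begin{equation}\label{eq.crude}
\langle DG_t,v\rangle=\sum_{a=1}^k\int\varphi_i\,J_g\,N_a\big(\zeta_t(X)v_a\big)\,d\mathrm{vol}_g,\qquad
|\langle DG_t,v\rangle|\le Ct^{-k-1}\MM^k|v|_i .
\end{equation}
We have $N_a(\log J_g)=\sum_b\operatorname{Hess}X_b(N_a,N_b)$, which is the opposite of the trace of $\nabla N_a$ on the normal space. Therefore $\dive_g(J_gN_a)=-J_g\,g(\mathbf H,N_a)$, where $\mathbf H$ is the mean curvature vector of the level sets, and $|\mathbf H|\le C(1+\kappa)$.

We may integrate by parts in \eqref{eq.crude} despite the singular set. Indeed, $1/J$ is almost surely integrable on the cube, by the proof of Lemma \ref{lem.mean}. The error caused by differentiating a smooth cutoff of $\{J\le s\}$ is $O(s^{-1}|\{J\le2s\}|)$, which therefore tends to zero with $s$. We obtain
\begin{equation}\label{eq.fine}
DG_t=\sum_\Sigma\int_\Sigma\zeta_t(X(x))\,w_\Sigma(x)\,dx,\qquad|\langle w_\Sigma,v\rangle|\le C\MM^k(1+\kappa_\Sigma)|v|_i .
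\end{equation}
The $\HH$-valued weights $w_\Sigma$ do not depend on $t$. For $s\le1$, they are bounded by $C(\MM/s)^{b}$ on $\{J_\Sigma\ge s\}$, together with their first derivatives in $x$, for some $b=b(d,k)$.

\medskip
\noindent\emph{The second moment.} By \eqref{eq.crude} and \eqref{eq.fine}, we have $|\langle DG_t,v\rangle|\le\xi_t|v|_i$ with
\[
\xi_t:=C\MM^k\min\Big(t^{-k-1},\ \sum_\Sigma\int_\Sigma\zeta_t(X)(1+\kappa_\Sigma)\Big).
\]
Let us split each integral according to the size of $J_\Sigma$. The part $\Lambda_0$ coming from $\{J_\Sigma\le t^B\}$ satisfies, by Lemma \ref{lem.mean},
\[
\E\big[\MM^{2k}\min(t^{-k-1},\Lambda_0)^2\big]\le t^{-k-1}\,\E[\MM^{2k}\Lambda_0]\le C .
\]
For $s=2^jt^B<1$, $j\ge0$, let $\Lambda_s$ be the part coming from $\{s<J_\Sigma\le2s\}$, and let $\Lambda_1$ be the part coming from $\{J_\Sigma>1\}$. Lemma \ref{lem.bezout} gives $\Lambda_s\le Cs^{-1}(\MM/t)^\theta$, and then Lemma \ref{lem.mean} gives
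\[
\E[\MM^{2k}\Lambda_s^2]\le Cs^{-1}t^{-\theta}\,\E[\MM^{2k+\theta}\Lambda_s]\le Ct^{-\theta}.
\]
There are $O(1+\log(1/t))$ values of $s$, so that $\|\xi_t\|_2\le C_\theta t^{-\theta}$. We also have $\|\xi_t\|_4\le Ct^{-k-1}$ and, by Lemma \ref{lem.bezout} again, $G_t\le C(\MM/t)^\theta$. By interpolation, for every $\theta>0$ there is $p>2$ such that
\begin{equation}\label{eq.up}
\|G_t\|_4+\|\xi_t\|_p\le C_\theta\,t^{-2\theta}.
\end{equation}

\noindent\emph{The rate of approximation.} We claim that, for some $c_1=c_1(d,k)>0$ and all $t'\le t$,
\begin{equation}\label{eq.L1}
\E|G_t-G_{t'}|+\E|DG_t-DG_{t'}|\le Ct^{c_1}.
\end{equation}
Since $G_t$ is itself of the form \eqref{eq.fine}, with a scalar weight, it is enough to estimate $\int_\Sigma(\zeta_t-\zeta_{t'})(X)w_\Sigma$. For $s\le1$, let $\chi:\Sigma\to[0,1]$ be a smooth cutoff with $|\nabla\chi|\le C\MM^k/s$, which vanishes where $J_\Sigma$ or the distance to $\partial\Sigma$ is less than $s$, and equals one where both exceed $2s$. By Lemma \ref{lem.mean}, the contribution of $1-\chi$ is at most $Cs$ in $L^1$. For the rest, we write
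\[
\zeta_t-\zeta_{t'}=\dive\Xi,\qquad\Xi(y):=-\int_{t'}^t\frac{y-u}\tau\,\zeta_\tau(y)\,d\tau,\qquad|\Xi|\le\int_0^t\zeta_\tau\,d\tau .
\]
If the $N_a^\Sigma$ are the columns of the pseudo-inverse of $d(X|_\Sigma)$, then $(\dive\Xi)(X)=\sum_aN_a^\Sigma(\Xi_a(X))$. After an integration by parts, the contribution of $\chi$ is at most $C(\MM/s)^{b'}\int_\Sigma|\Xi(X)|$, with $b'=b'(d,k)$. Its expectation is at most $Cts^{-b'}$ by Lemma \ref{lem.mean}. The choice $s=t^{1/(b'+1)}$ proves \eqref{eq.L1}.

For $t/2\le t'\le t$, we interpolate between \eqref{eq.L1} and \eqref{eq.up} with $\theta$ small, and we then sum over dyadic values of $t$. This shows that $G_t$ converges at a polynomial rate in $L^2$, and in $\D^{1,s}$ for every $s<2$. In particular, for some $c_2=c_2(d,k)>0$,
\[
\|F_i-G_t\|_2+\|F_i-G_t\|_{1,3/2}\le Ct^{c_2}.
\]
We define $F_i^\eta:=G_t$ with $t=\eta^{1/c_2}$. Then (H3) holds, and (H2) follows from \eqref{eq.up} with $\theta=c_2/(8Q)$.

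\medskip
\noindent\emph{The chaotic expansion.} Let us write $G_t=\int\Phi_x(Z(x))\,dx$ and expand $\Phi_x=\sum_{\alpha\in\mathbb N^\nu}c_\alpha(x)H_\alpha$ in Hermite polynomials. Cram\'er's inequality $|H_\alpha(z)|\le C\sqrt{\alpha!}\,e^{|z|^2/4}$ gives
\[
\sqrt{\alpha!}\,|c_\alpha(x)|\le C\int_{\R^\nu}|\Phi_x(z)|\,e^{-|z|^2/4}\,dz\le C,
\]
uniformly in $t$, because $\zeta_t$ has integral one. For $|\alpha|=q$, the variable $H_\alpha(Z(x))$ is the multiple integral of a tensor product of $q$ elements of $K_i$. There are at most $\nu^q$ such indices, and each satisfies $\alpha!\ge q!/\nu^q$. This proves (H1) and Proposition \ref{prop.nodal}.

\subsection{A universal lower bound for the variance}\label{sec.var}

We now prove the first inequality in \eqref{eq.stat}, with $M:=R\mathcal D$. The idea of reading the non-degeneracy of the second and fourth chaoses on the spectral side appears in the work of Gass \cite{Gass}, where it yields the positivity of limiting variances. We need a non-asymptotic bound, valid for every spectral measure. By symmetry, it is enough to show that
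\begin{equation}\label{eq.r4}
\iint_{M^2}r_1(x-y)^4\,dx\,dy\le C\var\big(\E[V_R\,|\,X_1]\big).
\end{equation}

Let $\mu$ be the spectral measure of $X_1$. Let $v$ be the projection of an independent standard Gaussian vector of $\R^d$ on the orthogonal complement of $\nabla X_2(0),\dots,\nabla X_k(0)$, multiplied by $|\nabla X_2(0)\wedge\dots\wedge\nabla X_k(0)|$. When $k=1$, $v$ is simply a standard Gaussian vector. For $y\in\R^d$,
\[
\E|y\wedge\nabla X_2(0)\wedge\dots\wedge\nabla X_k(0)|=\sqrt{\pi/2}\;\E|\langle y,v\rangle| .
\]
We introduce the smooth function and the polynomials
\begin{align*}
\Theta(y_0,y)&:=e^{-(u_1-y_0)^2/2}\,\E|\langle\nabla X_1(0)+y,v\rangle|,\\
p_q(\lambda_1,\dots,\lambda_q)&:=\Big(\prod_{j=1}^q(\partial_{y_0}+\mathrm i\lambda_j\cdot\nabla_y)\Big)\Theta(0,0).
\end{align*}
By stationarity, $X_a(x)$ is independent of $\nabla X_a(x)$. In the spectral representation, $(X_1(x),\nabla X_1(x))$ corresponds to the function $\lambda\mapsto e^{\mathrm i\lambda\cdot x}(1,\mathrm i\lambda)$. We apply Stroock's formula, which gives the $q$-th kernel of a variable $G$ as $\E[D^qG]/q!$, to the mollified volumes and let $t\to0$. This shows that the $q$-th chaos of $\E[V_R|X_1]$ has variance
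\begin{equation}\label{eq.spec}
\frac{c_u}{q!}\int|p_q(\lambda_1,\dots,\lambda_q)|^2\,\Big|\int_Me^{\mathrm i(\lambda_1+\dots+\lambda_q)\cdot x}\,dx\Big|^2\mu(d\lambda_1)\cdots\mu(d\lambda_q),
\end{equation}
where $c_u>0$ depends only on $k$ and $u$.

\begin{lem}\label{lem.symbol}
There is no $\lambda\in\R^d$ at which both $p_2(\lambda,-\lambda)$ and $p_4(\lambda,\lambda,-\lambda,-\lambda)$ vanish.
\end{lem}

\begin{proof}
These two numbers are obtained by applying $\partial_{y_0}^2+(\lambda\cdot\nabla_y)^2$ once and twice to $\Theta$. Given $v$, the variable $\langle\nabla X_1(0),v\rangle$ is centered Gaussian, with some standard deviation $s(v)>0$. Put $\alpha:=\langle\lambda,v\rangle^2/s(v)^2$. The derivatives of orders $0$, $2$ and $4$ at $z=0$ of $\E[\,|\langle\nabla X_1(0)+z\lambda,v\rangle|\mid v\,]$ are $\sqrt{2/\pi}\,s(v)$ times $1$, $\alpha$ and $-\alpha^2$. If $\E^*$ denotes the expectation biased by $s(v)$, we get
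\begin{align*}
p_2(\lambda,-\lambda)&=\Theta(0,0)\big(H_2(u_1)+\E^*\alpha\big),\\
p_4(\lambda,\lambda,-\lambda,-\lambda)&=\Theta(0,0)\big(H_4(u_1)+2H_2(u_1)\E^*\alpha-\E^*[\alpha^2]\big).
\end{align*}
If the first number vanishes, then $\E^*\alpha=1-u_1^2$ and the second one equals
\[
-\Theta(0,0)\big(2u_1^4+\var^*(\alpha)\big).
\]
It can vanish only if $u_1=0$ and $\alpha=1$ almost surely. But, given the other gradients, $v$ is a non-degenerate Gaussian vector in a subspace of dimension $d-k+1\ge2$. This subspace contains a non-zero vector orthogonal to $\lambda$, so that $\alpha<1$ with positive probability.
\end{proof}

The same computation gives $p_2(\lambda,-\lambda')=\Theta(0,0)(H_2(u_1)+\langle\lambda,S\lambda'\rangle)$, where the matrix $S=\E^*[vv^T/s(v)^2]$ is positive definite. The coefficients of $p_2$ and $p_4$ depend continuously on the covariance matrices of the gradients, which range in a compact set. By Lemma \ref{lem.symbol} and compactness, we can partition $\R^d$ into cubes $\Delta$ of a fixed small side, each of which satisfies
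\[
|p_2|\ge c\ \text{ on }\Delta\times(-\Delta)\qquad\text{or}\qquad|p_4|\ge c\ \text{ on }\Delta^2\times(-\Delta)^2,
\]
the first alternative being true for all the cubes outside a fixed ball.

Set $r_\Delta(x,y):=\int_\Delta e^{\mathrm i\lambda\cdot(x-y)}\mu(d\lambda)$. The integrand of \eqref{eq.spec} is non-negative, so we may restrict it to $\Delta^{q/2}\times(-\Delta)^{q/2}$. According to the alternative, we get
\[
\iint_{M^2}|r_\Delta|^q\le C\var(\E[V_R|X_1]),\qquad q=2\ \text{ or }\ q=4 .
\]
As $|r_\Delta|\le\mu(\Delta)\le1$, the norm $\|r_\Delta\|_{L^4(M^2)}$ is always at most $C\var(\E[V_R|X_1])^{1/4}$, and outside the fixed ball we gain a factor $\mu(\Delta)^{1/2}$. The bound on the moment of order $d+1$ of $\mu$ and the Cauchy--Schwarz inequality give $\sum_\Delta\mu(\Delta)^{1/2}\le C$. Since $r_1(x-y)=\sum_\Delta r_\Delta(x,y)$, the triangle inequality in $L^4(M^2)$ proves \eqref{eq.r4}.

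\subsection{Conclusion}\label{sec.conc}

\begin{proof}[Proof of Theorem \ref{thm.man}]
Let $r_{ij}(x,y):=r(\psi_i(x),\psi_j(y))$, a function on $[0,1]^{2d}$ with bounded $\mathcal C^3$ norm. With the sets $K_i$ of Section \ref{sec.nodal}, interpolation between $\mathcal C^0$ and $\mathcal C^3$ and then the Lipschitz bound give
\[
\rho_{ij}\le C\|r_{ij}\|_{\mathcal C^2}\le C\|r_{ij}\|_\infty^{1/3},\qquad\|r_{ij}\|_\infty^{Q+2d}\le C\iint\|r_{ij}\|^Q .
\]
The charts have bounded overlap and $n$ is comparable to $|M|$. So, with $Q':=3(Q+2d)$, we have $\eps':=\max_in^{-1}\sum_j\rho_{ij}^{Q'}\le C\eps$, and \eqref{eq.varhyp} gives $\var(V)\ge cn^2\eps'$. By Proposition \ref{prop.nodal}, Theorem \ref{thm.abs} applies with $Q'$ and $\eps'$. This proves \eqref{eq.shift} and \eqref{eq.stein}, and the statement on sequences follows from Lemma \ref{lem.shift}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.stat}]
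The pairs $(M,X)$ with $M=R\mathcal D$, $R\ge1$, are $\mathbf A$-controlled for a single sequence $\mathbf A$. The set $M+M-M$ is covered by a bounded number of translates $M+z$, and the kernel $r_a(x-y)^4$ is both non-negative and positive semi-definite. By the Cauchy--Schwarz inequality for this kernel,
\begin{equation}\label{eq.doubling}
|M|\int_{M-M}r_a^4\le\sum_z\int_M\int_{M+z}r_a(x-y)^4\,dy\,dx\le C\iint_{M^2}r_a(x-y)^4\,dx\,dy .
\end{equation}
Hence the quantity $\eps$ of \eqref{eq.varhyp}, with $Q=4$, is at most $C\eps_R$. Section \ref{sec.var} gives $\var(V_R)\ge cR^{2d}\eps_R$, so that Theorem \ref{thm.man} applies and proves \eqref{eq.stat}. If the spectral measure $\mu_a$ of $X_a$ has no atom, then by dominated convergence
\[
\frac1{R^{2d}}\iint_{M^2}r_a(x-y)^2\,dx\,dy=\iint\Big|\int_{\mathcal D}e^{\mathrm iR(\lambda-\lambda')\cdot x}\,dx\Big|^2\mu_a(d\lambda)\mu_a(d\lambda')\longrightarrow0 .
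\]
Thus $\eps_R\to0$ in the ergodic case, and Lemma \ref{lem.shift} concludes.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor.models}]
(a) The spectral measure is uniform on a circle, so Theorem \ref{thm.stat} applies.

(b) After a dilation by $\sqrt n$, the wave of eigenvalue $4\pi^2n$ is a stationary field observed on $[0,\sqrt n]^2$. Its spectral measure is carried by a fixed circle and its gradient has covariance $2\pi^2\mathrm{Id}$, so the constants in \eqref{eq.stat} do not depend on $n$. By Parseval's identity, $\eps_{\sqrt n}$ is at most the inverse of the dimension of the eigenspace, and this dimension tends to infinity in \cite{MPRW}. We conclude by Lemma \ref{lem.shift}.

(c) Dilating the sphere by $\sqrt\ell$ gives a controlled family. The covariance of each component is $\cos^\ell\vartheta$ at angle $\vartheta$, so $\sup_x\int_M\|r(x,y)\|dy$ is bounded. The variance is asymptotic to a positive multiple of $|M|$, see \cite{LP,AADL}. Hence Theorem \ref{thm.man} applies with $Q=1$.

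(d) Dilating the sphere by $\ell$ gives a controlled family. The covariance is a Legendre polynomial, bounded by $C(1+\ell\sin\vartheta)^{-1/2}$, so $\sup_x\int_Mr(x,y)^6dy$ is bounded. The variance of the dilated length is of order $|M|\log\ell$ by \cite{Wig}. Hence Theorem \ref{thm.man} applies with $Q=6$ and $\eps=O(\ell^{-2})$. By \cite[Theorem 1.2 and Section 3.3]{MRW}, there is $P_\ell$ of unit variance in the fourth chaos such that $\|\widetilde V_\ell-P_\ell\|_2^2$ and $\E[P_\ell^4]-3$ are both $O(1/\log\ell)$. It remains to use \eqref{eq.stein}.
\end{proof}

Let us finally return to the sums $S_n=\sum_{i\le n}f(X_i)$, where $X_i=W(e_i)$ is stationary with unit variance and $f\in\D^{1,2}(\R,\gamma)$. We take $K_i=\{e_i\}$ and $F_i^\eta=f_\eta(X_i)$, where $f_\eta$ has the same mean as $f$ and $f_\eta'=f'\one_{|f'|\le\eta^{-3}}$. Then
\[
\|f'-f_\eta'\|_{3/2}\le C\eta,\qquad\|f'-f_\eta'\|_2\xrightarrow[\eta\to0]{}0,\qquad\|f_\eta'\|_p\le C\eta^{-3(1-2/p)} .
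\]
With the Gaussian Poincar\'e inequalities in $L^{3/2}$ and $L^2$, this gives (H1)--(H3) for any $Q$, provided that $p$ is close to $2$. The variance condition of Theorem \ref{thm.abs} holds, with $\eps\to0$, in each of the following cases:
\begin{itemize}
\item $\rho\in\ell^Q$ for some $Q$, unrelated to the Hermite rank, and $\liminf\var(S_n)/n>0$;
\item the sequence is ergodic and $f$ has a non-zero Hermite coefficient of some even order $Q\ge2$, by the discrete form of \eqref{eq.doubling} with exponent $Q$.
\end{itemize}
In both cases, every limit in law of $\widetilde S_n$, Gaussian or not, is a limit in total variation. Together with the Breuer--Major theorem, the first case contains Theorem \ref{thm.adp}.

\end{document}
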